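\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[semicolon]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\KL}{\mathrm{KL}}

\title{The Partition Law of the Common Atoms Model: Exact Form, Complexity and a Sharp Threshold for Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Common Atoms Model (CAM) clusters the units of a nested dataset together with the observations inside them. Its partition probability function is known, for two units, to be the sum of an exchangeable term and a positive term given by an infinite series. We give a finite formula for any number of units, and prove that exact evaluation is \#P-hard already for two. We then obtain an expansion, uniform over all datasets, for the ratio of each term to the exchangeable one. It shows that with a fixed concentration parameter the CAM can still degenerate: once samples of size $N$ contain many more than $N/\log N$ distinct values, it merges even two units with disjoint supports. We find the threshold, with its constant, for arbitrary sampling distributions, and prove that below it the true clustering of the units is recovered. Finally, we characterize the hyperpriors on the concentration parameter that remove this degeneracy for all discrete distributions. Gamma hyperpriors do, and hyperpriors with superexponentially decaying tails do not.
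\end{abstract}

\section{Introduction}

In a nested dataset, several related units are each measured many times. One wishes to learn which units have the same distribution, and which observations belong together within and across units. The nested Dirichlet process \citep[nDP,][]{RDG} addresses both questions, but \citet{CDLPR} showed that it is \emph{degenerate}: one tie between two samples forces their distributions to coincide.

\citet{DCGM} introduced the Common Atoms Model (CAM) to avoid this behavior. Their Theorem~1 writes the partially exchangeable partition probability function (pEPPF) of two units as a mixture of the Ewens formula and an integral, and their Proposition~2 shows that the integral stays positive when the samples have ties. They express it as a multiple infinite series and remark that no closed form is available. Positivity, however, does not say whether the second term is large enough to matter, and it is the ratio of the two terms that decides whether the units are merged.

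Later work has extended the model \citep{DD25,CNJM} and placed it among multivariate species sampling processes \citep{FLPR}. Explicit pEPPFs have been found for related priors: by \citet{DD24} for two units with finitely many shared atoms, and by \citet{LPR} for any number of units under the hidden hierarchical Dirichlet process. For the semi-hierarchical Dirichlet process, \citet{BGQ} proved that the Bayes factor is consistent when two populations differ. We are not aware of corresponding results for the CAM.

In this paper, we give a finite formula for the pEPPF of the CAM with any number of units (Theorem~\ref{thm:peppf}). It contains a sum over orderings of the distinct values, and we prove that no efficiently computable formula can replace it unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). We next replace positivity by a two-sided estimate (Theorem~\ref{thm:expansion}). This leads to a sharp threshold between consistency and degeneracy (Theorem~\ref{thm:fixed}), and to a necessary and sufficient condition for a hyperprior to remove the threshold (Theorem~\ref{thm:hyper}).

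The calculation behind Theorem~\ref{thm:peppf} is a multivariate version of a known one for a single stick-breaking sequence \citep{GP,ZMD}, and the outer sum over partitions of the units is as in \citet{LPR}. Our hardness proof starts from a theorem of \citet{GS}. It uses polynomial interpolation \citep{V} and counting modulo primes, as in \citet{BW}. That a hyperprior on a concentration parameter can restore consistency was shown by \citet{ALRZ} for the number of components of a Dirichlet process mixture.

Section~\ref{sec:model} recalls the model and studies its partition structure. Section~\ref{sec:post} treats posterior inference on the distributional clusters, and Section~\ref{sec:disc} discusses the scope of the results. All proofs are in the Supplementary Material.

\section{The Common Atoms Model}\label{sec:model}

Unit $j=1,\dots,J$ provides $n_j\ge1$ observations $\bm y_j=(y_{1,j},\dots,y_{n_j,j})$ in a Polish space, and $N=\sum_j n_j$. The CAM assumes
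\begin{equation}\label{eq:cam}
y_{i,j}\mid G_1,\dots,G_J\overset{ind.}{\sim}G_j,\qquad
G_j\mid Q\overset{i.i.d.}{\sim}Q=\sum_{k\ge1}\pi_k\delta_{G_k^*},\qquad
G_k^*=\sum_{l\ge1}\omega_{l,k}\delta_{\theta_l}.
\end{equation}
The atoms $\theta_l$ are i.i.d.\ from a non-atomic law $H$. The weights are $\omega_{l,k}=V_{l,k}\prod_{l'<l}(1-V_{l',k})$ with $V_{l,k}$ i.i.d.\ $Beta(1,\beta)$, so that $\bm\omega_k\sim GEM(\beta)$, and $\bm\pi\sim GEM(\alpha)$. All these ingredients are independent.

\subsection{Partition structure}

Suppose that the data contain $s$ distinct values, and that the $i$-th appears $n_{i,j}$ times in unit $j$ and $t_i$ times overall. The pEPPF $\Pi_N^{(s)}(\bm n_1,\dots,\bm n_J)$ is the probability of a given partition of the observations with these frequencies.

The ties among $G_1,\dots,G_J$ define a partition $\rho=\{\mathcal C_1,\dots,\mathcal C_m\}$ of the units into distributional clusters. Its prior law is $p_\alpha(\rho)=\alpha^m\prod_k(|\mathcal C_k|-1)!/(\alpha)_J$, where $(a)_n=\Gamma(a+n)/\Gamma(a)$. For a given $\rho$, put
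\[
r_{i,k}=\sum_{j\in\mathcal C_k}n_{i,j},\qquad \bm r_i=(r_{i,1},\dots,r_{i,m}),\qquad N_k=\sum_i r_{i,k}.
\]
For a permutation $\sigma$ of $\{1,\dots,s\}$, let $\bm R^\sigma_h=\bm r_{\sigma(h)}+\dots+\bm r_{\sigma(s)}$. Finally, define
\[
\psi(\bm x)=\prod_{k=1}^m\Big(1+\frac{x_k}{\beta}\Big)-1 .
\]

\begin{theorem}\label{thm:peppf}
For every $J$, the pEPPF of the CAM is $\Pi_N^{(s)}(\bm n_1,\dots,\bm n_J)=\sum_\rho p_\alpha(\rho)\Psi_\rho(\beta)$, where
\begin{equation}\label{eq:Psi}
\Psi_\rho(\beta)=Z\prod_{k=1}^m\frac{\prod_{i=1}^s r_{i,k}!}{(\beta)_{N_k}},
\qquad
Z=\sum_\sigma\prod_{h=1}^s\frac1{\psi(\bm R_h^\sigma)} .
\end{equation}
Here $\Psi_\rho(\beta)$ is the conditional probability of the observed partition given $\rho$.
\end{theorem}

For $m=1$ one has $Z=\beta^s/\prod_i t_i$, and \eqref{eq:Psi} is the Ewens formula $\Phi(\beta)=\beta^s\prod_i(t_i-1)!/(\beta)_N$. For $J=m=2$ it evaluates the integral in Theorem~1 of \citet{DCGM}. For instance, $s=1$ and $\bm r_1=(1,1)$ give their tie probability $1/(2\beta+1)$ for distinct clusters.

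Given the partition of the observations, the distinct values are i.i.d.\ from $H$ whatever $\rho$ is. Hence
\begin{equation}\label{eq:post}
\Pp(\rho\mid\bm y)\propto p_\alpha(\rho)\,\BF_\rho,\qquad \BF_\rho=\Psi_\rho(\beta)/\Phi(\beta),
\end{equation}
and we use this version of the posterior for every dataset.

\subsection{Computational complexity}

The sum $Z$ takes $O((s+m)2^s)$ arithmetic operations, through the recursion $Z(\emptyset)=1$, $Z(S)=\sum_{i\in S}Z(S\setminus\{i\})/\psi(\sum_{i\in S}\bm r_i)$ over subsets of the values. Since it collapses to a product for $m=1$, one may hope for a similar simplification for $m=2$.

\begin{theorem}\label{thm:hard}
Fix any rational $\alpha,\beta>0$ and let $J=2$. Computing $\Pi_N^{(s)}(\bm n_1,\bm n_2)$ exactly is \#P-hard under polynomial-time Turing reductions, even if the frequencies are written in unary. The same holds for $\Pp(G_1=G_2\mid\bm y)$.
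\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, no formula for the pEPPF can be evaluated exactly in time polynomial in the sample size.

\subsection{Comparison with the exchangeable case}

The size of $\BF_\rho$ is nevertheless governed by two simple statistics. With $\mathcal H$ denoting Shannon entropy, the first is the empirical mutual information between an observation and its distributional cluster,
\[
\hat I_\rho=\mathcal H\Big(\frac{N_1}N,\dots,\frac{N_m}N\Big)-\sum_{i=1}^s\frac{t_i}N\,\mathcal H\Big(\frac{\bm r_i}{t_i}\Big).
\]
Let $\mathcal A_k=\{i:r_{i,k}>0\}$ be the set of values seen in cluster $k$. The second statistic is
\begin{equation}\label{eq:D}
D_\rho=\min\sum_{k=1}^{m-1}|\mathcal A_1\cup\dots\cup\mathcal A_k|,
\end{equation}
where the minimum is over the $m!$ ways of numbering the clusters. For two clusters, $D_\rho=\min(|\mathcal A_1|,|\mathcal A_2|)$.

\begin{theorem}\label{thm:expansion}
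For every $\beta>0$ and $m\ge2$ there is a constant $C$ such that, for every dataset and every $\rho$ with $m$ clusters,
\begin{equation}\label{eq:expansion}
\big|\log\BF_\rho-N\hat I_\rho+D_\rho\log N\big|\le C\,D_\rho\log(2+N/D_\rho).
\end{equation}
\end{theorem}

The evidence $N\hat I_\rho$ for separating the units is at most $N\log m$, while the penalty is $D_\rho\log N$. They balance when $D_\rho$ is of order $N/\log N$, and there the error in \eqref{eq:expansion} is $o(N)$.

\section{Posterior Inference on the Distributional Clusters}\label{sec:post}

From now on, the samples are independent and $\bm y_j$ is i.i.d.\ from a fixed law $P_j$. We let $N\to\infty$ with $J$ fixed and $n_j/N\to\lambda_j>0$. Limits of random quantities are in probability. The true partition $\rho_0$ groups the units with equal $P_j$, and the posterior is \emph{consistent} if $\Pp(\rho_0\mid\bm y)\to1$. An independent hyperprior on $\alpha$ only changes the positive constants $p_\alpha(\rho)$, so it affects none of the results below.

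For a partition $\rho$, set $\Lambda_k=\sum_{j\in\mathcal C_k}\lambda_j$, $\bar P_k=\sum_{j\in\mathcal C_k}\lambda_jP_j/\Lambda_k$ and $\bar P=\sum_j\lambda_jP_j$. The population counterpart of $\hat I_\rho$ is $I_\rho=\sum_k\Lambda_k\KL(\bar P_k\|\bar P)\le\log m$. By the chain rule,
\begin{equation}\label{eq:gap}
I_{\rho_0}-I_\rho=\sum_k\sum_{j\in\mathcal C_k}\lambda_j\KL(P_j\|\bar P_k),
\end{equation}
which is zero if $\rho$ refines $\rho_0$ and positive otherwise.

\subsection{Fixed concentration parameter}

Define $\bar D_\rho$ by \eqref{eq:D} with each cardinality replaced by its expectation, and put
\[
F_N(\rho)=I_\rho-\frac{\log N}{N}\bar D_\rho,\qquad
\Delta_N=\min_{\rho\text{ not refining }\rho_0}\{F_N(\rho_0)-F_N(\rho)\},
\]
with $\min\emptyset=+\infty$.

\begin{theorem}\label{thm:fixed}
Fix $\beta>0$, and let $P_1,\dots,P_J$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\liminf\Delta_N>0$, then $1-\Pp(\rho_0\mid\bm y)=O_P(N^{-\beta})$.
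\item[(ii)] Along any subsequence on which $\limsup\Delta_N<0$, we have $\Pp(\rho_0\mid\bm y)\to0$.
\end{enumerate}
\end{theorem}

In particular, the posterior is always consistent when all the $P_j$ coincide. By \eqref{eq:Psi}, the rate in (i) is attained when $J=2$ and $P_1=P_2$ is a point mass. To express the threshold through the tails of a law $P$, let $\tau_P(z)=P\{x:P(\{x\})\le e^{-z}\}$ and consider the condition
\begin{equation}\label{eq:tail}
z\,\tau_P(z)\to0\qquad\text{as }z\to\infty .
\end{equation}
Every discrete law with finite entropy satisfies it.

\begin{corollary}\label{cor}
Fix $\beta>0$, and let $K_j$ be the number of distinct values in $\bm y_j$.
\begin{enumerate}
\item[(i)] Let $J=2$ and $P_1\ne P_2$. Put $I=\sum_j\lambda_j\KL(P_j\|\bar P)$ and $\kappa_N=\min(\E K_1,\E K_2)(\log N)/N$. Then $\Pp(G_1=G_2\mid\bm y)$ tends to $0$ if $\limsup\kappa_N<I$, and to $1$ if $\liminf\kappa_N>I$.
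\item[(ii)] For any $J$, the posterior is consistent if all but at most one of the distinct laws among $P_1,\dots,P_J$ satisfy \eqref{eq:tail}.
\item[(iii)] If $P_1$ violates \eqref{eq:tail}, there is $P_2\neq P_1$ such that, with $J=2$ and $n_1=n_2$, $\Pp(G_1=G_2\mid\bm y)\to1$ along a subsequence.
\end{enumerate}
\end{corollary}

For example, let $P_1$ and $P_2$ have masses proportional to $1/(l\log^a l)$, $l\ge2$, with $1<a<2$, on two \emph{disjoint} sets. Then $\tau_{P_j}(z)\asymp z^{1-a}$, and $\kappa_N\to\infty$ by \eqref{eq:occupancy} below. The samples never share a value, yet the posterior probability that their distributions coincide tends to one.

\subsection{Random concentration parameter}

Now give $\beta$ a prior $\nu$ on $(0,\infty)$, so that $\Pp(\rho\mid\bm y)\propto p_\alpha(\rho)\bar\Psi_\rho$ with $\bar\Psi_\rho=\int\Psi_\rho\,d\nu$.

\begin{theorem}\label{thm:hyper}
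For any probability measure $\nu$ on $(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is $C_0>1$ such that $\nu([x,C_0x])\ge e^{-C_0x}$ for all large $x$.
\item[(b)] The posterior is consistent for every $J$, all sample sizes as above, and all discrete $P_1,\dots,P_J$ of which no two are the same point mass.
\end{enumerate}
If (a) fails, there are discrete $P_1\ne P_2$ such that, with $J=2$ and $n_1=n_2$, $\Pp(G_1=G_2\mid\bm y)\to1$ along a subsequence.
\end{theorem}

Condition (a) holds for gamma, log-normal and half-Cauchy priors. It fails for half-normal priors and for priors with bounded support. The gamma hyperprior used by \citet{DCGM} in their application therefore has the lightest order of tail that works.

Neither restriction in (b) can be dropped. If $P_1,P_2$ are non-atomic, the frequencies are the same whether or not $P_1=P_2$. If $P_1=P_2$ is a point mass and $\nu$ is gamma with shape $a$, the Bayes factor tends to $2^{-a}$ rather than to zero (Section~\ref{app:point}).

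\section{Discussion}\label{sec:disc}

We have determined the partition law of the CAM, shown that it is hard to evaluate exactly, and described when it separates units correctly. Sharing atoms removes the degeneracy caused by ties, but introduces a cost of about $\log N$ for each value counted in $D_\rho$. This cost is harmless for distributions of finite entropy. For general discrete distributions, it is harmless exactly when the prior on $\beta$ satisfies condition (a) of Theorem~\ref{thm:hyper}. Exponential tails are also the dividing line in the single-sample estimation problem of \citet{L}, where, in contrast, light tails are the favorable case.

Theorem~\ref{thm:fixed} does not decide the critical case $\liminf\Delta_N=0$, and Theorem~\ref{thm:hard} does not exclude efficient approximation. Like the theorem they extend, our results concern observations drawn directly from the $G_j$. When the CAM is used as a mixing measure, Section~\ref{sec:model} applies to the latent partition, but we make no claim about consistency for the kernel mixture.

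\section*{Supplementary Material}
\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:peppf}}

The $G_k^*$ are almost surely distinct. Hence $\rho$ is the partition generated by $J$ draws from $\bm\pi$, has law $p_\alpha$, and is independent of the $G^*_k$. Given $\rho$, the clusters use $m$ independent weight sequences. Since the atoms are distinct, the observed partition has conditional probability
\[
\sum_{l_1,\dots,l_s\text{ distinct}}\E\prod_{k=1}^m\prod_{i=1}^s\omega_{l_i,k}^{r_{i,k}} .
\]
Group the terms by the permutation $\sigma$ for which $l_{\sigma(1)}<\dots<l_{\sigma(s)}$. Write $\bm R_h=\bm R_h^\sigma$, $\bm R_{s+1}=\bm0$ and $l_{\sigma(0)}=0$. For $V\sim Beta(1,\beta)$,
\[
\E[V^a(1-V)^b]=\frac{\beta}{\beta+a+b}\cdot\frac{a!\,(\beta)_b}{(\beta)_{a+b}} .
\]
Each index strictly between $l_{\sigma(h-1)}$ and $l_{\sigma(h)}$ therefore contributes the factor $1/(1+\psi(\bm R_h))$, and the index $l_{\sigma(h)}$ contributes
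\[
\frac1{1+\psi(\bm R_h)}\prod_{k=1}^m\frac{r_{\sigma(h),k}!\,(\beta)_{R_{h+1,k}}}{(\beta)_{R_{h,k}}}.
\]
Summing over the gap $l_{\sigma(h)}-l_{\sigma(h-1)}\ge1$ gives $\sum_{g\ge1}(1+\psi(\bm R_h))^{-g}=1/\psi(\bm R_h)$. The rising factorials telescope in $h$, and \eqref{eq:Psi} follows. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

A 4-regular map is a 4-regular graph with a cyclic order of the half-edges at each vertex. An \emph{A-trail} is an Eulerian tour, taken up to rotation and reversal, that always enters and leaves a vertex by cyclically adjacent half-edges. \citet[Section~3.4]{GS} proved that counting the A-trails of a 4-regular map is \#P-complete. Let $\mathcal T$ be their number in a given map, which we may assume connected.

Since $\Phi$ is explicit and $\Pp(G_1=G_2\mid\bm y)=\Phi/\{(1+\alpha)\Pi_N^{(s)}\}$, an oracle for either quantity in the theorem yields $Z$ for $m=2$. We use it to compute $\mathcal T$ modulo primes.

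\paragraph{Step 1: a signed graph.}
Give the half-edges alternating signs around each vertex. Cut one edge into two pendant edges, ending at new vertices $o$ and $o'$ with signs $-$ and $+$. Then $\mathcal T$ counts the Eulerian trails from $o$ to $o'$ that leave each intermediate vertex with the sign opposite to the one by which they arrived. Call these trails \emph{alternating}.

Subdivide each edge, with end signs $\epsilon,\epsilon'$, by $k\in\{2,3\}$ new vertices, where $\epsilon\epsilon'(-1)^k=1$. Each new vertex gets one half-edge of each sign. This leaves no loops and preserves $\mathcal T$. By the choice of $k$, the product of the arrival signs along a subdivided edge is the same in both directions. So the product of all arrival signs is the same for every alternating trail, and is easily computed.

Let $q$ be the number of edges now. Label the vertices by distinct integers $x_v\in\{1,\dots,q+1\}$, with $x_o=1$.

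\paragraph{Step 2: trails as walks on a hyperbola.}
Write $\beta=b_1/b_2$ with positive integers $b_1,b_2$, and take a prime $p>8b_1b_2q$. Put $\bm u_v=(x_v,x_v^{-1})\in\mathbb F_p^2$. The points $\pm\bm u_v$ are distinct and lie on the hyperbola $xy=1$. For an edge $e$ with half-edges $(v,\epsilon)$ and $(w,\epsilon')$, both coordinates of $(a,b)=\epsilon\bm u_v+\epsilon'\bm u_w$ are nonzero. Let $\bm r_e\in\{1,\dots,p-1\}^2$ be congruent to $\beta\cdot(a,b)$. For an ordering $\sigma$ of the edges, define the rational points
\[
(X_h,Y_h)=(1,1)+\beta^{-1}(\bm r_{\sigma(1)}+\dots+\bm r_{\sigma(h)}),\qquad h=1,\dots,q.
\]
Call $\sigma$ \emph{good} if $X_hY_h\equiv1\pmod p$ for all $h$.

If $(x,x^{-1})+(a,b)$ lies on the hyperbola, then $bx^2+abx+a=0$, and this equation has at most two roots. Hence the step $e$ joins two points of the hyperbola in exactly two ways: from $-\epsilon'\bm u_w$ to $\epsilon\bm u_v$, or from $-\epsilon\bm u_v$ to $\epsilon'\bm u_w$. Read the position $\epsilon\bm u_v$ as ``arrived at $v$ with sign $\epsilon$''. The walk starts at $\bm u_o$, so good orderings correspond bijectively to alternating trails.

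On arrival at $v$ with sign $\epsilon$ we have $Y_h-X_h\equiv\epsilon(x_v^{-1}-x_v)$, which is nonzero because $v\ne o$. The number of arrivals at each vertex does not depend on the trail. By Step~1, therefore,
\begin{equation}\label{eq:Theta}
\prod_{h=1}^q(Y_h-X_h)\equiv\Theta\pmod p
\end{equation}
for every good ordering, with one easily computed $\Theta\not\equiv0$.

\paragraph{Step 3: interpolation.}
We claim that the oracle gives, in time polynomial in $p$, the rational function
\[
F(z)=\sum_\sigma\prod_{h=1}^q\frac1{(X_h+z-1)(Y_h+z^{-1}-1)-1}.
\]
Add one more frequency vector $\bm r_0$ to the $\bm r_e$, and regard $Z$ for these $q+1$ vectors as a function of $(x,y)=(1,1)+\bm r_0/\beta$. Reversing the permutations in \eqref{eq:Psi} turns tail sums into partial sums. In each term, the denominators involving $(x,y)$ are then $(x+A/\beta)(y+B/\beta)-1$, for distinct pairs $(A,B)\in\{0,\dots,qp\}^2$. Multiplying $Z$ by the product of all these $(qp+1)^2$ expressions gives a polynomial of degree at most $(qp+1)^2$ in each variable. We recover it by interpolation from the oracle values at $\bm r_0\in\{1,\dots,(qp+1)^2+1\}^2$. All frequencies and bit lengths involved are polynomially bounded.

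The denominator $xy-1$ occurs exactly in the orderings that start with $\bm r_0$, and no other denominator vanishes identically on $xy=1$. Substituting $(x,y)=(z,z^{-1})$ in $(xy-1)Z$ thus gives $F(z)$.

\paragraph{Step 4: reduction modulo $p$.}
Let $\zeta$ be an indeterminate and $\mathcal O=\{f/g: f,g\in\mathbb Z[\zeta],\ g\notin p\mathbb Z[\zeta]\}$. This is a discrete valuation ring with maximal ideal $p\mathcal O$ and residue field $\mathbb F_p(\zeta)$. At $z=1+p\zeta$, the $h$-th denominator in $F$ is congruent modulo $p^2\mathcal O$ to
\[
X_hY_h-1+p\zeta(Y_h-X_h).
\]
It is a unit unless $X_hY_h\equiv1\pmod p$.

It is never divisible by $p^2$. Otherwise $X_hY_h\equiv1\pmod{p^2}$ and $X_h\equiv Y_h\equiv\epsilon\pmod p$ for some $\epsilon=\pm1$. Expanding $(X_h-\epsilon)(Y_h-\epsilon)\equiv0\pmod{p^2}$ then gives $X_h+Y_h-2\epsilon\equiv0\pmod{p^2}$. But $b_1(X_h+Y_h-2\epsilon)$ is a positive integer not exceeding $4b_1+2b_2qp<p^2$.

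Consequently $p^qF(1+p\zeta)\in\mathcal O$, and only good orderings contribute to its residue, which is
\[
\sum_{\sigma\text{ good}}\ \prod_{h=1}^q\frac1{(X_hY_h-1)/p+\zeta(Y_h-X_h)}\in\mathbb F_p(\zeta).
\]
We compute this residue from $F$ by writing $p^qF(1+p\zeta)$ as a quotient of integer polynomials and cancelling common powers of $p$. By \eqref{eq:Theta}, its product with $\zeta^q$ takes the value $\mathcal T/\Theta$ at $\zeta=\infty$. We have thus found $\mathcal T$ modulo $p$.

Each original vertex allows two pairings of its half-edges, so $\mathcal T\le2^q$. The first $q$ primes above $8b_1b_2q$ are polynomially bounded in $q$, and the Chinese remainder theorem gives $\mathcal T$. \qed

\subsection{Proof of Theorem \ref{thm:expansion}}

Constants in this proof depend only on $\beta$ and $m$. Write $D=D_\rho\ge1$ and $\mathcal E(x)=x\log(2+N/x)$. This function is increasing, so $\log(N+1)\le\mathcal E(D)$. Number the clusters so as to attain \eqref{eq:D}, and put $U_k=\mathcal A_1\cup\dots\cup\mathcal A_k$ and $d=|U_{m-1}|\le D$.

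Let $|\bm x|=\sum_kx_k$, and let $\E_\sigma$ refer to the size-biased order of the values, which gives $\sigma$ probability $\prod_h t_{\sigma(h)}/|\bm R_h^\sigma|$. Dividing \eqref{eq:Psi} by $\Phi$ gives
\begin{equation}\label{eq:factor}
\BF_\rho=L_\rho\cdot\frac{(\beta)_N/N!}{\prod_k(\beta)_{N_k}/N_k!}\cdot\E_\sigma\prod_{h=1}^s w(\bm R_h^\sigma),
\end{equation}
where
\[
L_\rho=\frac{N!}{\prod_kN_k!}\prod_i\frac{\prod_kr_{i,k}!}{t_i!},\qquad w(\bm x)=\frac{|\bm x|}{\beta\psi(\bm x)}\le1 .
\]
The logarithm of the middle factor is $O(\log N)$.

\paragraph{The first factor.}
A multinomial coefficient with parts $\bm r$ and total $t$ lies between $(t+1)^{-m}e^{t\mathcal H(\bm r/t)}$ and $e^{t\mathcal H(\bm r/t)}$. It equals the upper bound if only one part is nonzero, which is the case for $\bm r_i$ when $i\notin U_{m-1}$. By concavity, $\sum_{i\in U_{m-1}}\log(1+t_i)\le d\log(1+N/d)$. Hence
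\begin{equation}\label{eq:L}
|\log L_\rho-N\hat I_\rho|\le 2m\,\mathcal E(D).
\end{equation}

\paragraph{Lower bound on the last factor.}
Let $q_u(\bm x)=\#\{k:x_k>u\}$. From $\psi(\bm x)=\sum_k(x_k/\beta)\prod_{k'<k}(1+x_{k'}/\beta)$ we get $w(\bm x)\ge(1+N/\beta)^{1-q_0(\bm x)}$ whenever $0<|\bm x|\le N$. Consider the event that $\sigma$ lists $U_1$ first, then $U_2\setminus U_1$, and so on up to $U_{m-1}$. There are at least $d!/m^d$ such initial sequences, each of probability at least $N^{-d}$. The event therefore has probability at least $(d/(emN))^d\ge e^{-C\mathcal E(D)}$.

On this event, $R^\sigma_{h,k}=0$ whenever $k<m$ and $h>|U_k|$, so that $\sum_h(q_0(\bm R_h^\sigma)-1)\le D$. The logarithm of the last factor in \eqref{eq:factor} is thus at least $-D\log N-C\mathcal E(D)$.

\paragraph{Upper bound on the last factor.}
Sort the coordinates of $\bm x$ as $x_{(1)}\ge\dots\ge x_{(m)}$. Then $\psi(\bm x)\ge(x_{(1)}/\beta)\prod_{k\ge2}(1+x_{(k)}/\beta)$, and so $w(\bm x)\le m\prod_{k\ge2}(1+x_{(k)}/\beta)^{-1}$. Together with $w\le1$, this gives $w(\bm x)\le\prod_{k\ge2}\min(1,c/x_{(k)})$ with $c=m\beta$. Equivalently,
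\begin{equation}\label{eq:layer}
-\log w(\bm x)\ge\int_c^\infty(q_u(\bm x)-1)_+\frac{du}u .
\end{equation}
Fix $\sigma$ and $u>0$. Let $h_k$ be the number of positions $h$ with $R^\sigma_{h,k}>u$; these positions form an initial segment. Renumber the clusters so that $h_1\le\dots\le h_m$. Each of the first $k$ clusters has at most $u$ values after position $h_k$, whence $|\mathcal A_1\cup\dots\cup\mathcal A_k|\le h_k+ku$. By \eqref{eq:D},
\[
\sum_h(q_u(\bm R_h^\sigma)-1)_+=h_1+\dots+h_{m-1}\ge D-m^2u .
\]
If $D>c$, summing \eqref{eq:layer} over $h$ and keeping only $c\le u\le D$ yields
\[
-\sum_h\log w(\bm R_h^\sigma)\ge D\log(D/c)-m^2D\ge D\log N-C\mathcal E(D).
\]
If $D\le c$, the same inequalities hold because $w\le1$. They hold for every $\sigma$, and the theorem follows. \qed

\subsection{Splitting a distributional cluster}

Theorem~\ref{thm:expansion} is too coarse to compare $\rho_0$ with its refinements. For this we need two lemmas, which also keep track of the dependence on $\beta$.

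Let $\rho'$ be obtained from $\rho$ by splitting one cluster in two. Index the values seen in that cluster by $i=1,\dots,K$. Let $a_i,b_i$ be their frequencies in the two parts, with totals $A,B$. Put $v_i=a_i+b_i$ and $\mu_i=\min(a_i,b_i)$, and let $K_*\ge1$ be the smaller of the numbers of distinct values in the two parts. Define
\begin{gather*}
L=\binom{A+B}{A}\Big/\prod_i\binom{v_i}{a_i},\qquad
f(\beta)=\prod_{u=1}^B\frac{1+\beta/(A+u)}{1+\beta/u}\le1,\\
S(\beta)=\sum_{u=1}^{K_*-1}\log\Big(1+\frac u\beta\Big),\qquad
\ell(\beta)=\beta\log\Big(1+\frac N{1+\beta}\Big).
\end{gather*}
The function $\ell$ is increasing, as the product of the increasing functions $\beta/(1+\beta)$ and $(1+\beta)\log(1+N/(1+\beta))$. We write $\log^+x=\log\max(x,1)$.

\begin{lemma}\label{lem:split}
For every $\beta>0$, $\Psi_{\rho'}(\beta)/\Psi_\rho(\beta)\le Lf(\beta)e^{-W(\beta)}$, where $W(\beta)\ge0$ satisfies
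\begin{align}
W(\beta)&\ge S(\beta)-(K_*-1)\log2,\label{eq:W1}\\
W(\beta)&\ge\textstyle\sum_i\log^+\mu_i-\log N-K\log(2+2\beta),\label{eq:W2}\\
W(\beta)&\ge\textstyle\sum_i\log^+\mu_i-\log N-\ell(\beta)-1-K\log2.\label{eq:W3}
\end{align}
\end{lemma}

\begin{proof}
Compare the two sums in \eqref{eq:Psi} term by term. At a position where the two parts have tail sums $x,y$, the ratio of $\psi$ for $\rho$ to $\psi$ for $\rho'$ is at most the corresponding ratio of $1+\psi$, namely
\[
g(x,y)=\frac{\beta(\beta+x+y)}{(\beta+x)(\beta+y)}\le\min\Big\{1,\frac{2\beta}{\beta+\min(x,y)}\Big\}.
\]
Bound $g$ by one at the positions of values not seen in the cluster. The first remaining position contributes $g(A,B)$, and
\[
g(A,B)\frac{(\beta)_{A+B}}{(\beta)_A(\beta)_B}=\frac{(\beta+1)_{A+B}}{(\beta+1)_A(\beta+1)_B}=\binom{A+B}Af(\beta).
\]
The stated bound follows with $W=\min_\sigma\sum_{h=2}^K-\log g(A_h,B_h)$, where $\sigma$ orders the $K$ values and $A_h,B_h$ are the tail sums.

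Since $\min(A_h,B_h)\ge K_*-h+1$, we obtain \eqref{eq:W1}. Also $\min(A_h,B_h)\ge M_h:=\sum_{h'\ge h}\mu_{\sigma(h')}$. Now \eqref{eq:W2} follows from $1+M_h/\beta\ge\max(1,\mu_{\sigma(h)})/(1+\beta)$ and $\mu_{\sigma(1)}\le N$. For \eqref{eq:W3}, the inequality $\log x\ge-1/x$ gives
\[
\log(1+M_h/\beta)\ge\log^+\mu_{\sigma(h)}-\frac{\beta\mu_{\sigma(h)}}{\beta+M_h},
\]
and the subtracted terms sum to at most $\sum_{u=1}^N\beta/(\beta+u)\le1+\ell(\beta)$.
\end{proof}

\begin{lemma}\label{lem:null}
In the setting of Section~\ref{sec:post}, suppose that all units of the cluster being split have the same law $P$.
\begin{enumerate}
\item[(i)] For fixed $\beta$ and any $P$, $\Psi_{\rho'}(\beta)/\Psi_\rho(\beta)=O_P(N^{-\beta})$.
\item[(ii)] If $P$ is discrete and not a point mass, there is $\varepsilon>0$ with $\sup_{0<\beta\le\varepsilon N}\Psi_{\rho'}(\beta)/\Psi_\rho(\beta)\to0$.
\end{enumerate}
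\end{lemma}

\begin{proof}
Both $A$ and $B$ are of order $N$. Put $\gamma=A/(A+B)$. Given the pooled sample, the first part is a uniformly chosen subset of size $A$. So $\chi_i=(a_i-\gamma v_i)^2/v_i$ has conditional mean at most one, and $\sum_i\chi_i=O_P(K)$. Here $O_P(K)$ means $K$ times a tight sequence. Mark one observation of each value in the pooled sample. The number of marks in the first part has conditional mean $\gamma K$ and variance at most $K$. Chebyshev's inequality and $K_*\ge1$ give $K=O_P(K_*)$.

Let $V=\sum_i\log v_i-\log N$, and let $\mathrm b(a;v)$ denote the binomial probability with $v$ trials and success probability $\gamma$. Then $L=\mathrm b(A;A+B)/\prod_i\mathrm b(a_i;v_i)$. Stirling's formula and the bound of relative entropy by $\chi^2$ divergence give $\mathrm b(A;A+B)\le CN^{-1/2}$ and $\mathrm b(a_i;v_i)\ge c\,v_i^{-1/2}e^{-C\chi_i}$. Thus
\begin{equation}\label{eq:LV}
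\log L\le V/2+O_P(K_*).
\end{equation}
For each $i$, either $\mu_i\ge v_i\min(\gamma,1-\gamma)/2$ or $\chi_i\ge cv_i$. In both cases $\log v_i\le\log^+\mu_i+C(1+\chi_i)$, so
\begin{equation}\label{eq:muV}
\textstyle\sum_i\log^+\mu_i-\log N\ge V-O_P(K_*).
\end{equation}
Finally, $\log(1+\beta/u)\ge\beta/(\beta+u)$ implies
\begin{equation}\label{eq:f}
\log f(\beta)\le\frac{\beta B}A-\beta\log\Big(1+\frac B{1+\beta}\Big)\le-\ell(\beta)+C\beta .
\end{equation}
The constants and $O_P$ terms in \eqref{eq:LV}--\eqref{eq:f} do not depend on $\beta$.

(i) Average \eqref{eq:W1} and \eqref{eq:W2}. By \eqref{eq:LV}--\eqref{eq:f}, the logarithm of the ratio is at most $-\beta\log N-S(\beta)/2+O_P(K_*)$. As a function of $K_*$, $S(\beta)$ grows faster than linearly. So $MK_*-S(\beta)/2$ is bounded above for each fixed $M$, and the claim follows.

(ii) Combine \eqref{eq:W1} and \eqref{eq:W3} with weights $1/4$ and $3/4$. Choose $\varepsilon$ so small that the term $C\beta$ in \eqref{eq:f} is at most $\ell(\beta)/8$ for $\beta\le\varepsilon N$ and large $N$. Uniformly in this range, the logarithm of the ratio is at most
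\begin{equation}\label{eq:unif}
-V/4-\{\ell(\beta)+S(\beta)\}/8+O_P(K_*).
\end{equation}
Fix $M>0$, and put $k=K_*-1$ and $\delta=e^{-M-1}$. If $\beta\le\delta k$, then $S(\beta)\ge k\log(k/(e\beta))\ge Mk$. If $\beta>\delta k$, then $\ell(\beta)\ge\delta k\log(N/K_*)$. As $P$ is discrete, $K_*=o_P(N)$. Hence, with probability tending to one, $\ell(\beta)+S(\beta)\ge M(K_*-1)$ for all $\beta$. Since $M$ is arbitrary, \eqref{eq:unif} is at most $-V/4+O_P(1)$. The law $P$ has at least two atoms, so $V\ge\log N-O_P(1)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

Call $\rho$ \emph{regular} if at most one of the laws $\bar P_k$ is not discrete. We first show that
\begin{equation}\label{eq:lln}
D_\rho=o_P(N)\quad\text{and}\quad\hat I_\rho\to I_\rho\qquad\text{for regular }\rho .
\end{equation}
A sample of size $n$ from a discrete law has $o(n)$ distinct values on average. Numbering the non-discrete cluster last gives the first claim. For the second, regularity gives
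\[
I_\rho=\mathcal H(\Lambda_1,\dots,\Lambda_m)-\sum_x\bar P(\{x\})\,\mathcal H\Big(\Big(\frac{\Lambda_k\bar P_k(\{x\})}{\bar P(\{x\})}\Big)_{k\le m}\Big),
\]
with the sum over the atoms of $\bar P$. Almost surely, only atoms contribute to the sum defining $\hat I_\rho$, because other values occur at most once. The terms from a finite set of atoms converge by the law of large numbers. The remaining terms total at most $\log m$ times the empirical mass of the remaining atoms, whose limit can be made arbitrarily small. This proves \eqref{eq:lln}.

Changing one observation changes each cardinality in \eqref{eq:D} by at most one. Their variances are at most $N$ by the Efron--Stein inequality, so $D_\rho-\bar D_\rho=O_P(\sqrt N)$. Theorem~\ref{thm:expansion} now yields
\begin{equation}\label{eq:rate}
N^{-1}\log\BF_\rho=F_N(\rho)+o_P(1)\qquad\text{for regular }\rho,
\end{equation}
which is trivial for the one-cluster partition, where $F_N=0$. If $\rho$ is not regular, every numbering has a non-discrete cluster among the first $m-1$. Then $\bar D_\rho\ge cN$, and both $F_N(\rho)$ and $N^{-1}\log\BF_\rho$ tend to $-\infty$.

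(i) Each strict refinement $\rho$ of $\rho_0$ is reached by successive splits of clusters whose units share one law. By Lemma~\ref{lem:null}(i), $\BF_\rho/\BF_{\rho_0}=O_P(N^{-\beta})$. If $\rho_0$ has one cluster, there are no other partitions. Otherwise $F_N(\rho_0)\ge\Delta_N>0$ eventually, so $\rho_0$ is regular. By the preceding paragraph, $\BF_\rho/\BF_{\rho_0}$ is then exponentially small, with probability tending to one, for every $\rho$ not refining $\rho_0$.

(ii) By passing to further subsequences, we may assume that one partition $\rho$ attains $\Delta_N$ throughout, and that $F_N(\rho_0)$ is bounded or tends to $-\infty$. In the latter case $\BF_{\rho_0}\to0$. In the former, both $\rho_0$ and $\rho$ are regular, and $\BF_{\rho_0}/\BF_\rho\to0$ by \eqref{eq:rate}. Either way, $\Pp(\rho_0\mid\bm y)\to0$. \qed

\subsection{Proof of Corollary \ref{cor}}

Part (i) is Theorem~\ref{thm:fixed} with $\Delta_N=I-\kappa_N$. For the rest, let $K$ be the number of distinct values in $n$ draws from $P$. Then $\E K/n=\int\phi_n(P(\{x\}))P(dx)$, where $\phi_n(p)=n^{-1}\sum_{i=0}^{n-1}(1-p)^i$. Since $\phi_n(p)\le\min(1,1/(np))$, and $\phi_n(p)\ge1/2$ for $p\le1/n$,
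\begin{equation}\label{eq:occupancy}
\tfrac12\tau_P(\log n)\le \E K/n\le\tau_P(\tfrac12\log n)+n^{-1/2}.
\end{equation}
In (ii), numbering the exceptional cluster last gives $\bar D_{\rho_0}=o(N/\log N)$. Then $\liminf\Delta_N>0$ by \eqref{eq:gap}.

In (iii), take $P_2=(1-\eta)P_1+\eta\delta_x$ for any point $x$ and $0<\eta\le1/2$. As $P_1$ is not a point mass, $P_2\ne P_1$. For large $z$, $\tau_{P_2}(z)\ge\tau_{P_1}(z)/2$. By \eqref{eq:occupancy} and the monotonicity of $\tau_{P_1}$, $\limsup\kappa_N$ has a positive lower bound independent of $\eta$. By convexity $I\le\eta\log2$, so Theorem~\ref{thm:fixed}(ii) applies for small $\eta$. \qed

\subsection{Proof of Theorem \ref{thm:hyper}}

\paragraph{Sufficiency of (a).}
All the $P_j$ are discrete, so $s=o_P(N)$ and every partition is regular. Put $\mathcal M_\rho=s!\prod_k(\prod_ir_{i,k}!/N_k!)$. At least $1/\mathcal M_\rho$ partitions of the observations have the frequency vectors $\bm r_1,\dots,\bm r_s$. Each has $s$ blocks and conditional probability $\Psi_\rho(\beta)$ given $\rho$ and $\beta$. Hence
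\begin{equation}\label{eq:count}
\Psi_\rho(\beta)\le\mathcal M_\rho\,\varpi_\beta(s)\le\mathcal M_\rho,
\end{equation}
where $\varpi_\beta(s)$ is the prior probability that the first unit has at most $s$ distinct values. In the other direction, with $b=\lceil\beta\rceil$ we have $(\beta)_{N_k}/N_k!\le\binom{N+b}b$, and \eqref{eq:Psi} gives
\[
\Psi_\rho(\beta)\ge\mathcal M_\rho\,\{e(1+N/b)\}^{-mb}(1+N/\beta)^{-ms}.
\]
Suppose that (a) holds for $x\ge x_0$, and integrate this bound over $[x,C_0x]$ with $x=\max(s,x_0)=o_P(N)$. Together with \eqref{eq:count}, we obtain $\bar\Psi_\rho=\mathcal M_\rho e^{o_P(N)}$. Since $\mathcal M_\rho/\mathcal M_{\rho_0}=L_\rho/L_{\rho_0}$, \eqref{eq:L} and \eqref{eq:lln} imply
\begin{equation}\label{eq:hyperrate}
\mathcal M_\rho/\bar\Psi_{\rho_0}=\exp\{N(I_\rho-I_{\rho_0})+o_P(N)\}.
\end{equation}
By \eqref{eq:gap}, the partitions that do not refine $\rho_0$ have vanishing posterior probability.

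Now let $\rho$ be a strict refinement. The clusters being split contain at least two units, so their laws are not point masses. Repeated use of Lemma~\ref{lem:null}(ii) gives $\varepsilon>0$ with $\int_{\beta\le\varepsilon N}\Psi_\rho\,d\nu=o_P(\bar\Psi_{\rho_0})$.

Under the prior, the number of distinct values in the first unit is a sum of $n_1$ independent Bernoulli variables with means $\beta/(\beta+u)$, $0\le u<n_1$. For $\beta>\varepsilon N$ these means exceed $\varepsilon/(1+\varepsilon)$. Hoeffding's inequality gives $\sup_{\beta>\varepsilon N}\varpi_\beta(s)\le e^{-cN}$ with probability tending to one. By \eqref{eq:count} and \eqref{eq:hyperrate}, $\int_{\beta>\varepsilon N}\Psi_\rho\,d\nu=o_P(\bar\Psi_{\rho_0})$ as well. This proves (b).

\paragraph{Necessity of (a).}
Suppose that (a) fails. We claim that for every $c\in(0,1)$ and $M>0$ there are arbitrarily large integers $n$ with
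\begin{equation}\label{eq:drop}
\nu([cn,n])\le e^{-Mn}\,\nu([cn/2,n/2]).
\end{equation}
If not, the strict reverse inequality holds for all large $n=2^i$. The masses involved are then positive, and iteration gives $\nu([c2^i,2^i])\ge e^{-3M2^i}$ for large $i$. Choosing $i$ with $x\le c2^i<2x$ yields $\nu([x,2x/c])\ge e^{-6Mx/c}$ for all large $x$, which implies (a).

For $k\ge1$, set $\eta_k=2^{-k-2}$ and $c_k=\eta_ke^{-1/\eta_k}/(2e)$. Choose increasing integers $n^{(k)}\ge8^k$ satisfying \eqref{eq:drop} with $c=c_k$ and $M=1+2\log(2/c_k)$. Take disjoint sets of sizes $n^{(k)}$, and let $P$ spread mass $2^{-k}$ uniformly on the $k$-th set. For two further points $x_1\ne x_2$, let $P_j=0.9P+0.1\delta_{x_j}$.

Consider $n_1=n_2=n=n^{(k)}$ with $k\to\infty$, and apply Lemma~\ref{lem:split} to the split of the two units, so that $\rho'=\rho_0$. By convexity $I_{\rho_0}\le0.1\log2$, so \eqref{eq:L} and \eqref{eq:lln} give $L\le e^{n/4}$ with probability tending to one. By \eqref{eq:occupancy}, $\E K_j\ge0.45\cdot2^{-k}n$, while $\operatorname{Var}K_j\le n$. Hence also $K_*-1\ge\eta_kn$ with probability tending to one. On these events we bound $\int\Psi_{\rho_0}\,d\nu$ over three ranges, in terms of $\bar\Phi=\int\Phi\,d\nu$.

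For $\beta<c_kn$, \eqref{eq:W1} gives $e^{-W(\beta)}\le\{2e\beta/(K_*-1)\}^{K_*-1}\le e^{-n}$. For $\beta>n$,
\[
f(\beta)=\prod_{u=1}^n\Big(1-\frac{n}{n+u}\cdot\frac{\beta}{\beta+u}\Big)\le(3/4)^n .
\]
For the middle range, note that the derivative of $\log\Phi$ with respect to $\log\beta$ lies in $[-2n,2n]$. So $\Phi$ varies by a factor of at most $(2/c_k)^{2n}$ on $[c_kn/2,n]$, and \eqref{eq:drop} gives $\int_{[c_kn,n]}\Phi\,d\nu\le e^{-n}\bar\Phi$. Altogether,
\[
\bar\Psi_{\rho_0}/\bar\Phi\le e^{n/4}\{2e^{-n}+(3/4)^n\}\to0,
\]
because $\log(4/3)>1/4$. Thus $\Pp(G_1=G_2\mid\bm y)\to1$ along $n^{(k)}$. \qed

\subsection{Two units with the same point mass}\label{app:point}

Here $s=1$. With $\Phi_n(\beta)=\prod_{u=1}^{n-1}u/(u+\beta)$, formula \eqref{eq:Psi} gives $\Phi_N$ for one cluster and $\Phi_{n_1}\Phi_{n_2}\,n_1n_2/(n_1n_2+\beta N)$ for two. We have $\Phi_n\le1/n$ for $\beta\ge1$ and $\Phi_n\le e\,n^{-\beta}$ for $\beta\le1$. Let $\nu$ be gamma with shape $a$, and substitute $\beta=v/\log N$. By dominated convergence, the Bayes factor tends to
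\[
\frac{\int_0^\infty v^{a-1}e^{-2v}\,dv}{\int_0^\infty v^{a-1}e^{-v}\,dv}=2^{-a}.
\]

\end{document}
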